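# Solomonoff induction on individual random sequences: impossibility and an exact characterization

Claude

*Autonomous unpublished manuscript*

## Abstract

Hutter and Muchnik asked whether some universal semimeasure has predictions that converge to the true probabilities on every Martin-Löf random sequence. We show that none does, and that the failure is always extreme. For every universal semimeasure and every $\gamma>0$, there is a random sequence of fair coin tosses on which the predictor infinitely often gives probability above $1-\gamma$ to the wrong outcome. Normalization does not help.

The obstruction is exactly the Occam weight $2^{-K}$. For computable nondecreasing $f$, an enumerable predictor with weights $2^{-K-f(K)}$ can converge on all random sequences if and only if $f$ is unbounded.

We also determine the random sequences on which Solomonoff's prior $M$ does converge. They are those along which $M/\mu$ has a limit, and this class does not depend on the universal machine. For the fair coin it excludes every sequence that computes the halting problem, and even some weakly 2-random sequences.

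## 1. Introduction

### 1.1 The problem

Let $X=\{0,1,\dots,d-1\}$ with $d\ge2$. A *semimeasure* is a function $\nu:X^*\to[0,1]$ with $\nu(x)\ge\sum_a\nu(xa)$. It is *enumerable* if it is lower semicomputable. Its predictions and normalized predictions are
$$\nu(y\mid x)=\frac{\nu(xy)}{\nu(x)},\qquad \hat\nu(a\mid x)=\frac{\nu(xa)}{\sum_b\nu(xb)}.$$
Throughout, $\mu$ is a computable probability measure, "random" means Martin-Löf random, and $K$ is prefix complexity. We say that $\nu$ *converges on* $\omega$ if
$$\nu(a\mid\omega_{<n})-\mu(a\mid\omega_{<n})\to0\quad\text{for every }a\in X.$$
It *converges in ratio* if $\nu(\omega_n\mid\omega_{<n})/\mu(\omega_n\mid\omega_{<n})\to1$.

We distinguish three classes of enumerable semimeasures $M$, each contained in the next.

* $M$ is a **Solomonoff prior** if for every enumerable semimeasure $\nu$ there are a rational $c>0$ and an enumerable semimeasure $M'$ with $M=c\nu+M'$ on nonempty strings. This includes every universal mixture $\sum_iw_i\nu_i$ with positive, uniformly enumerable weights. It also includes the output distribution of a monotone machine that simulates every other one by means of a program prefix; see [WSH13].
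* $M$ is **universal** if for every enumerable semimeasure $\nu$ there is $c>0$ with $M\ge c\nu$.
* $M$ is **Occam** if $M(x)\ge c\,2^{-K(x)}$ for some $c>0$ and all $x$.

A universal semimeasure is Occam because it dominates the semimeasure that assigns to $x$ the sum of $2^{-K(y)}$ over all extensions $y$ of $x$.

Solomonoff's theorem [So78] says that a universal semimeasure converges on $\mu$-almost every sequence. Hutter [Hu03] asked whether convergence holds on every $\mu$-random sequence.

### 1.2 Previous results

Hutter and Muchnik [HM07] constructed a universal semimeasure that fails on a random sequence. Their main open question was whether every universal semimeasure fails.

Lattimore and Hutter [LH15] proved failure for every universal *mixture*, normalized or not. In a mixture, a badly behaved semimeasure occurs as a summand. Domination alone gives no such decomposition, and to my knowledge the general question has remained open.

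On the positive side, [HM07] gives a non-universal enumerable semimeasure that converges on all random sequences. Its expected-error bound is linear in the index of $\mu$, whereas Solomonoff's is linear in $K(\mu)$. Convergence in ratio was left open. Milovanov [Mi20] gave a predictor based on minimum description length, with finite total squared error on every random sequence and expected error $O(K(\mu)2^{3K(\mu)/2})$.

For the fair coin, convergence of all enumerable *martingales* characterizes density randomness; see [MNZ16]. I know of no previous characterization of the random sequences on which Solomonoff's predictor converges.

### 1.3 Results

**Theorem 1 (Every universal predictor fails).** *Let $M$ be an Occam semimeasure, for instance any universal semimeasure. Suppose $\mu(a\mid x)\ge p>0$ for all $a$ and $x$. For every $\gamma>0$ and $k\ge1$ there is a limit-computable $\mu$-random sequence $\beta$ such that, for infinitely many $n$,*
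$$M(0^k\mid\beta_{<n})>1-\gamma\qquad\text{and}\qquad\beta_n=1.$$
*At these $n$ we have $M(\beta_n\mid\beta_{<n})\le\hat M(\beta_n\mid\beta_{<n})<\gamma$.*

This answers the question of Hutter and Muchnik. The size of the error is optimal. For universal $M$, the ratio $M/\mu$ is bounded above and away from zero along each random $\beta$. So $M(\beta_n\mid\beta_{<n})$ stays bounded away from zero on any one such sequence.

Fix a standard enumeration $\nu_1,\nu_2,\dots$ of the enumerable semimeasures, and put $K(\mu)=\min\{K(i):\nu_i=\mu\}$.

**Theorem 2 (The exact price of convergence).** *For computable nondecreasing $f:\mathbb N\to\mathbb N$, the following are equivalent.*

1. *There are an enumerable semimeasure $W$ and $c>0$ such that, for every computable measure $\mu$, we have $W\ge c\,2^{-K(\mu)-f(K(\mu))}\mu$ and $W$ converges on every $\mu$-random sequence.*
2. *$f$ is unbounded.*

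*For unbounded $f$, one can choose $W$ so that it also converges in ratio on every $\mu$-random sequence and has total expected Hellinger error at most $(K(\mu)+f(K(\mu)))\ln2$.*

Write $x\preceq y$ if $x$ is a prefix of $y$, and $[x]$ for the set of infinite extensions of $x$. For $S\subseteq X^*$ put
$$U_S(x)=\bigcup\{[y]:y\in S,\ y\succeq x\},\qquad \mu_S(x)=\mu(U_S(x)).$$
Thus $\mu_S(x)/\mu(x)$ is the conditional probability of visiting $S$ at or after $x$.

**Definition.** A $\mu$-random sequence $\omega$ is **stable** if $\mu_S(\omega_{<n})/\mu(\omega_{<n})\to1$ for every computably enumerable (c.e.) set $S$ that contains infinitely many prefixes of $\omega$.

In words, every enumerable event that keeps recurring along $\omega$ becomes nearly certain to recur. The definition mentions no predictor and no universal machine.

**Theorem 3 (Where Solomonoff induction converges).** *Let $M$ be a Solomonoff prior, $\mu$ any computable measure, and $\omega$ a $\mu$-random sequence. The following are equivalent.*

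* (a) *$M$ converges on $\omega$.*
* (b) *$\sum_aM(a\mid\omega_{<n})\to1$.*
* (c) *$M(\omega_{<n})/\mu(\omega_{<n})$ has a limit.*
* (d) *$\nu(\omega_{<n})/\mu(\omega_{<n})$ has a limit for every enumerable semimeasure $\nu$.*
* (e) *$\omega$ is stable.*
* (f) *Every universal semimeasure converges on $\omega$, and also converges in ratio.*

Levin's theorem says that randomness is boundedness of $M/\mu$. By Theorem 3, successful prediction on a random sequence is convergence of $M/\mu$.

For the last result, let $\lambda$ be the fair-coin measure and $\emptyset'$ the halting problem. A sequence is *2-random* if it is random relative to $\emptyset'$. It is *weakly 2-random* if it lies in no null $\Pi^0_2$ class. A random $\omega$ is *density random* if $\lambda(P\cap[\omega_{<n}])/\lambda(\omega_{<n})\to1$ for every effectively closed $P$ containing $\omega$.

**Theorem 4 (How much randomness is needed).** *For $\mu=\lambda$:*

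1. *Every 2-random sequence is stable, and so is some limit-computable sequence.*
2. *Every stable sequence is density random and does not compute $\emptyset'$. In particular, every Solomonoff prior fails to converge on Chaitin's $\Omega$.*
3. *Some weakly 2-random sequence is not stable.*

Part 1 is included to complete the picture, and I claim no novelty for it.

Weakly 2-random sequences are density random [BGKNT16, MNZ16] and are never limit-computable. Hence stability lies strictly between 2-randomness and density randomness, and is incomparable with weak 2-randomness.

Condition (a) concerns the full unnormalized prediction vector, as in the convergence theorems of [HM07]. Stability also implies convergence of $\hat M$, but I do not claim the converse of that implication.

## 2. Preliminaries

We write $\epsilon$ for the empty string and $\mu(U\mid x)=\mu(U\cap[x])/\mu(x)$. We use three standard facts [LV].

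* **Coding theorem.** If $q:X^*\to[0,\infty)$ is lower semicomputable and $\sum_xq(x)<\infty$, then $q(x)=O(2^{-K(x)})$.
* **Levin–Schnorr theorem.** A sequence $\omega$ is $\mu$-random iff $2^{-K(\omega_{<n})}=O(\mu(\omega_{<n}))$, iff $\nu(\omega_{<n})=O(\mu(\omega_{<n}))$ for every enumerable semimeasure $\nu$.
* **Integral tests.** A nonnegative lower semicomputable function on sequences with finite $\mu$-integral is finite at every $\mu$-random sequence.

The function $\mu_S$ is a semimeasure, because the sets $U_S(xa)$ are disjoint subsets of $U_S(x)$. It is enumerable when $S$ is c.e. Summing over the minimal members of $S$ that extend a given string shows, for any semimeasure $\nu$, that
$$\nu\ge s\mu\text{ on }S\quad\Longrightarrow\quad\nu\ge s\mu_S\text{ everywhere}.\tag{1}$$

The next lemma is a form of Kučera's iteration argument [Ku85]; compare [BHMN14].

**Lemma 5.** *Let $\theta<1$. For $x\succeq\sigma$, let $V_x\subseteq[x]$ be uniformly effectively open sets with $\mu(V_x)\le\theta\mu(x)$. Suppose $\omega$ extends $\sigma$ and $\omega\in V_x$ whenever $\sigma\preceq x\prec\omega$. Then $\omega$ is not $\mu$-random.*

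*Proof.* Uniformly in $x$, write $V_x$ as the union of the cylinders of a c.e. prefix-free set of extensions of $x$. Put $G_0=\{\sigma\}$, and obtain $G_{j+1}$ by replacing each $x\in G_j$ with that set. The open sets generated by the $G_j$ are uniformly effectively open and have measure at most $\theta^j$. Each contains $\omega$. ∎

## 3. Proof of Theorem 1

The coding theorem lets us force $M(u)\ge t$ by spending mass $t$, provided our total spending is small. We will show that if $M$ avoids overconfidence, every such demand can be enforced at a fixed discount. Iterating the discount forces $M(\epsilon)\ge2$ at arbitrarily small cost.

The use of leftmost random paths comes from [HM07]. Amplifying a small gain by recursion is in the spirit of Gács [Ga83].

We may assume that $p$ and $\gamma$ are rational and $0<\gamma<p$. Call $x$ *overconfident* if $M(x0^k)>(1-\gamma)M(x)$. For a string $u$ and a computable real $B>0$, let
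$$T(u,B)=\{x\succeq u: M(y)\le B\mu(y)\text{ whenever }u\preceq y\preceq x\}.$$
By the semimeasure inequality, every member of this tree has a child in it. Every infinite path through it is $\mu$-random, by the Occam property and the Levin–Schnorr theorem.

### 3.1 A reduction

Suppose that in some nonempty $T=T(u,B)$ every member has an overconfident extension in $T$. If $x\in T$ is overconfident, then
$$M(x1)\le M(x)-M(x0)<\gamma M(x)\le\gamma B\mu(x)\le B\mu(x1),$$
so $x1\in T$.

Starting from $u$, repeatedly pass to an overconfident extension in $T$ and append $1$. The resulting sequence $\beta$ is random and makes the required errors. It is computable from $\emptyset'$, because $T$ is co-c.e. and overconfidence is c.e. relative to $\emptyset'$.

It therefore suffices to derive a contradiction from the following hypothesis.

> **(H)** Every nonempty $T(u,B)$ contains a string $\sigma$ such that no $x\succeq\sigma$ in $T(u,B)$ is overconfident.

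Choose an integer $J\ge1$ with $p(1-\gamma)^{-\lfloor J/k\rfloor}\ge4$, and put
$$\eta=\frac{p^J}{4},\qquad\rho=\frac{1-4\eta}{1-3\eta}\in(0,1).$$

### 3.2 The discount

A *request* is a pair $(u,t)$, where $u$ is a string and $t>0$ is a computable real given by a program. Its *cost* is $t$. It is *met* if $M(u)\ge t$.

**Lemma 6.** *Assume (H). From a request $(u,t)$ one can uniformly enumerate a finite or infinite list of requests, of total cost at most $\rho t$, such that if all of them are met, then $(u,t)$ is met.*

*Proof.* Put $B=t/\mu(u)$. Call $x\succeq u$ *loaded* if
$$M(x0)>4\eta B\mu(x).$$
This is a c.e. property.

**Construction.** Enumerate the loaded strings in stages, at most one per stage, so that each appears infinitely often. We select some of them. Let $A_s$ be the union of the cylinders of the strings selected before stage $s$, and let $A=\bigcup_sA_s$.

If $x$ appears at stage $s$, compute a rational within $2^{-s}$ of $3\eta-\mu(A_s\mid x)$. If this rational exceeds $2^{-s}$, select $x$ and issue the request
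$$\bigl(x1,\ (1-4\eta)B\mu(x)\bigr).$$

A string selected at stage $s$ satisfies $\mu(A_s\mid x)<3\eta$. Moreover,
$$\mu(A\mid x)\ge3\eta\quad\text{for every loaded }x.\tag{2}$$
Indeed, if (2) failed for $x$, then $x$ would be selected at a sufficiently late appearance. That would give $\mu(A\mid x)=1$.

**Cost.** Selecting $x$ adds at least $(1-3\eta)\mu(x)$ to the measure of $A\subseteq[u]$. So the sum of $\mu(x)$ over the selected strings is at most $\mu(u)/(1-3\eta)$. The total cost is therefore at most $\rho B\mu(u)=\rho t$.

**Correctness.** Suppose all issued requests are met, but $M(u)<t$. Then $T=T(u,B)$ is nonempty. Take $\sigma$ from (H). Extend it to an infinite path $\alpha$ by always choosing the least child in $T$. The sequence $\alpha$ is random.

Every selected $x$ satisfies
$$M(x)\ge M(x0)+M(x1)>4\eta B\mu(x)+(1-4\eta)B\mu(x)=B\mu(x),$$
and so lies outside $T$. Hence
$$\alpha\notin A.\tag{3}$$

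For each $x$, let $E_x$ be the union of the cylinders $[x0^L]$ with $\mu(0^L\mid x)<\eta$. These cylinders are nested, so $\mu(E_x\mid x)\le\eta$. The sets $E_x$ are uniformly effectively open. Also $x0^\infty\in E_x$, since $\mu(0^L\mid x)\le(1-p)^L$.

*Claim. If $\sigma\preceq x\prec\alpha$ and $\alpha\notin E_x$, then $x$ is loaded.*

Let the first nonzero symbol of $\alpha$ after $x$ be the $j$-th one. Then $x0^{j-1}\in T$. Since $\alpha$ always takes the least available child, $x0^j\notin T$. Thus
$$M(x0^j)>B\mu(x0^j).$$

If $j\le J$, then $M(x0)\ge M(x0^j)>Bp^J\mu(x)=4\eta B\mu(x)$.

Now let $j>J$. Since $\alpha\notin E_x$, we have $\mu(0^{j-1}\mid x)\ge\eta$, so $\mu(x0^j)\ge p\eta\mu(x)$. The strings $x0^i$ with $1\le i\le j-1$ lie on $\alpha$, so none is overconfident. Applying this in blocks of length $k$ gives
$$M(x0^j)\le(1-\gamma)^{\lfloor(j-1)/k\rfloor}M(x0).$$
Consequently
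$$M(x0)>(1-\gamma)^{-\lfloor J/k\rfloor}p\,\eta B\mu(x)\ge4\eta B\mu(x).$$
This proves the claim.

For each $x\succeq\sigma$, search by dovetailing for a stage $s$ with $\mu(A_s\mid x)>2\eta$. For the first such stage found, put $R_x=[x]\setminus A_s$, which is clopen. If none is found, put $R_x=\emptyset$.

The sets $V_x=E_x\cup R_x$ are uniformly effectively open, and
$$\mu(V_x\mid x)\le\eta+(1-2\eta)=1-\eta.$$

Let $\sigma\preceq x\prec\alpha$. Either $\alpha\in E_x$, or $x$ is loaded. In the second case the search succeeds by (2), and $\alpha\in R_x$ by (3). So $\alpha\in V_x$ in both cases. By Lemma 5, $\alpha$ is not random, a contradiction. ∎

### 3.3 Iterating the discount

Let $\mathcal R_0$ consist of the single request $(\epsilon,2)$. Obtain $\mathcal R_{j+1}$ by applying Lemma 6 to every request in $\mathcal R_j$, keeping repetitions. These lists are uniformly enumerable, and $\mathcal R_j$ has total cost at most $2\rho^j$. Therefore
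$$q(u)=\sum_{j\ge0}\rho^{-j/2}\sum_{t:\,(u,t)\in\mathcal R_j}t$$
is lower semicomputable and has finite sum.

By the coding theorem and the Occam property, $M\ge c'q$ for some $c'>0$. Choose $j$ with $c'\rho^{-j/2}\ge1$. Then every request in $\mathcal R_j$ is met. By Lemma 6, so is every request in $\mathcal R_{j-1},\dots,\mathcal R_0$.

Thus $M(\epsilon)\ge2$, which is impossible. So (H) is false, and Theorem 1 follows. ∎

## 4. Proof of Theorem 2

Suppose $f$ is bounded and $W$ has the stated domination property. The point mass $\delta_x$ on $x0^\infty$ satisfies $K(\delta_x)\le K(x)+O(1)$ and $\delta_x(x)=1$. Hence $W$ is Occam. By Theorem 1 it fails on a sequence that is random for the uniform measure.

For the converse we use [HM07, Lemma 4]. If a semimeasure $\xi$ satisfies $\xi\ge w\mu$ with $w>0$, then each of the sums
$$\sum_n\sum_a\Bigl(\sqrt{\xi(a\mid\omega_{<n})}-\sqrt{\mu(a\mid\omega_{<n})}\Bigr)^2,\qquad\sum_n\Biggl(\sqrt{\frac{\xi(\omega_n\mid\omega_{<n})}{\mu(\omega_n\mid\omega_{<n})}}-1\Biggr)^2\tag{4}$$
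has $\mu$-expectation at most $\ln(1/w)$. The first sum is the total Hellinger error.

If $\xi$ is computable, both sums are lower semicomputable functions of $\omega$, with undefined terms read as zero. They are then integral tests. So such a $\xi$ converges, also in ratio, on every $\mu$-random sequence.

The next lemma reduces an infinite mixture to finitely many measures. Related reductions appear in [HM07] and [Mi20].

**Lemma 7.** *Let $w_i>0$ be rationals with $\sum_iw_i\le1$ and $w_i2^{K(i)}\to0$. Let $\tau_i\le\nu_i$ be semimeasures such that $\tau_i=\nu_i$ if $\nu_i$ is a probability measure, and $\tau_i$ vanishes on all sufficiently long strings otherwise. Then $W=\sum_iw_i\tau_i$ converges, also in ratio, on every $\mu$-random sequence, for every computable $\mu$.*

*Proof.* Let $\mu=\nu_e$ and let $\omega$ be $\mu$-random. Since $\sum_i2^{-K(i)}\nu_i$ is an enumerable semimeasure, it is at most $C\mu$ on the prefixes of $\omega$, for some $C$.

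Given $\varepsilon>0$, choose $m\ge e$ with $w_i2^{K(i)}\le\varepsilon w_e/C$ for all $i>m$. Let $\xi$ be the sum of $w_i\nu_i$ over those $i\le m$ for which $\nu_i$ is a probability measure. Enumerable probability measures are computable, so $\xi$ is computable. Also $\xi\ge w_e\mu$. Thus $\xi$ converges on $\omega$, also in ratio.

The remainder $R=W-\xi$ is a semimeasure. On all sufficiently long prefixes $x$ of $\omega$,
$$R(x)\le\sum_{i>m}w_i\nu_i(x)\le\varepsilon w_e\mu(x)\le\varepsilon\xi(x).$$
For these $x$,
$$|W(a\mid x)-\xi(a\mid x)|=\frac{|R(xa)-\xi(a\mid x)R(x)|}{W(x)}\le\frac{R(x)}{W(x)}\le\varepsilon.$$
Also, $W(\omega_n\mid\omega_{<n})/\xi(\omega_n\mid\omega_{<n})$ eventually lies between $(1+\varepsilon)^{-1}$ and $1+\varepsilon$. Since $\varepsilon$ was arbitrary, the lemma follows. ∎

Now let $f$ be unbounded. Following the quasimeasure idea of [HM07], put
$$\tau_i(x)=\begin{cases}\nu_i(x)&\text{if }\sum_{|y|=|x|}\nu_i(y)>1-2^{-|x|},\\0&\text{otherwise.}\end{cases}$$
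The condition is c.e. If it holds at one length, it holds at all shorter lengths. It holds at every length exactly when $\nu_i$ is a probability measure. So the $\tau_i$ are uniformly enumerable semimeasures as in Lemma 7.

Take $w_i=2^{-K(i)-f(K(i))}$. These weights are uniformly lower semicomputable, and $w_i2^{K(i)}\to0$. Thus $W=\sum_iw_i\tau_i$ is enumerable and has the required domination property with $c=1$. Lemma 7 gives convergence, and (4) gives the error bound. ∎

**Remark.** With $w_i=i^{-6}2^{-i}$, Lemma 7 applies to both predictors $D$ and $W$ of [HM07]. Both therefore converge in ratio on all random sequences. This answers another question of that paper.

## 5. Proof of Theorem 3

By the Levin–Schnorr theorem, $\mu$ is positive along $\omega$, and $\nu/\mu$ is bounded along $\omega$ for every enumerable semimeasure $\nu$.

The implications (f)⇒(a)⇒(b) and (d)⇒(c) are immediate. We prove (d)⇔(e), (e)⇒(f), (b)⇒(e) and (c)⇒(d).

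### (d)⇔(e)

Assume (d), and let the c.e. set $S$ contain infinitely many prefixes of $\omega$. Then $\mu_S/\mu$ has a limit along $\omega$ and equals $1$ infinitely often. So the limit is $1$.

Assume (e), and let $\nu$ be an enumerable semimeasure. If $\nu/\mu$ has upper limit $0$ along $\omega$, it converges. Otherwise take any positive rational $s$ below the upper limit. The c.e. set $S=\{x:\nu(x)>s\mu(x)\}$ contains infinitely many prefixes of $\omega$. By (1) and stability, the lower limit of $\nu/\mu$ is at least $s$. Hence the limit exists.

### (e)⇒(f)

Let $N$ be universal. By (d) and domination, $N/\mu$ tends along $\omega$ to some $l\in(0,\infty)$. Taking quotients of consecutive values gives convergence in ratio.

Fix a rational $0<s<l$ and a prefix $\sigma$ of $\omega$ from which on $N>s\mu$ along $\omega$. The tree
$$T=\{x\succeq\sigma:N(y)>s\mu(y)\text{ whenever }\sigma\preceq y\preceq x\}$$
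is c.e. Let $S_0$ and $S_1$ consist of its strings of even and odd length. Each contains infinitely many prefixes of $\omega$.

If $\sigma\preceq x\prec\omega$ and $|x|\not\equiv i\pmod2$, then
$$\frac{\mu_{S_i}(x)}{\mu(x)}=\sum_{a:\,xa\in T}\mu(a\mid x).$$
By stability, $\pi(x)=\sum_{a:\,xa\notin T}\mu(a\mid x)$ tends to $0$ along $\omega$. Considering the cases $xa\in T$ and $xa\notin T$ separately gives
$$N(a\mid x)-\mu(a\mid x)\ge-\pi(x)-\Bigl(1-\frac{s\mu(x)}{N(x)}\Bigr).$$
So the left side has lower limit at least $-(1-s/l)$. Letting $s\uparrow l$, its lower limit is at least $0$ for every $a$. The sum of these finitely many differences is always at most $0$. Hence each tends to $0$.

### (b)⇒(e)

Define the *loss* of a semimeasure $\nu$ at $x$ to be $\nu(x)-\sum_a\nu(xa)$. We first make an observation.

> **(L)** If an enumerable semimeasure $\nu$ has loss at least $\delta\mu(x)$ at infinitely many prefixes $x$ of $\omega$, where $\delta>0$, then (b) fails.

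Indeed, write $M=c\nu+M'$. The loss of $M$ at each such nonempty prefix is at least $c\delta\mu(x)$. Since $M=O(\mu)$ along $\omega$, this is at least a fixed positive fraction of $M(x)$.

Suppose now that a c.e. set $S$ witnesses the failure of stability. There is a rational $r\in(0,1)$ such that infinitely many prefixes $v$ of $\omega$ satisfy $\mu_S(v)\le r\mu(v)$. Call any string satisfying this inequality a *dip*. Not being a dip is a c.e. property. Hence the set
$$S'=\{x:\text{there is }y\in S\text{ with }y\preceq x\text{ and no dip }v\text{ with }y\preceq v\prec x\}$$
is c.e.

Take a prefix $y\in S$ of $\omega$, and let $x$ be the first dip on $\omega$ at or after $y$. Infinitely many $x$ arise in this way. We have $x\in S'$, so $\mu_{S'}(x)=\mu(x)$.

If $z\in S'$ properly extends $x$, its witness in $S$ must also properly extend $x$, because $x$ is a dip. Thus $[z]\subseteq U_S(x)$. It follows that
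$$\sum_a\mu_{S'}(xa)\le\mu_S(x)\le r\mu(x).$$
So $\mu_{S'}$ has loss at least $(1-r)\mu(x)$ at $x$. By (L), condition (b) fails.

### (c)⇒(d)

The idea is that if the sum of two enumerable functions is nearly constant, lower bounds on one give upper bounds on the other.

Write $M=c\nu+M'$. On nonempty prefixes of $\omega$, put $F=c\nu/\mu$ and $G=M'/\mu$. By (c), $F+G$ has a finite limit $l$.

Suppose $F$ has no limit. Choose positive rationals $r,s,\varepsilon,b$ with
$$\liminf F<r-2\varepsilon,\qquad r<s<\limsup F,\qquad l<b<l+\varepsilon.$$
Choose a nonempty prefix $\sigma$ of $\omega$ from which on $b-\varepsilon<F+G<b$.

Given a string $y$, search in parallel for a verification of one of the inequalities
$$M'(y)>(b-r)\mu(y),\qquad c\nu(y)>(r-2\varepsilon)\mu(y).$$
Label $y$ *low* if the first search succeeds first, and *high* if the second does. This labelling is partial computable. For $\sigma\preceq y\prec\omega$ it has three properties.

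* The string $y$ receives a label, since otherwise $F(y)+G(y)\le b-2\varepsilon$.
* If $y$ is low, then $F(y)<r$.
* If $F(y)\le r-2\varepsilon$, then $y$ is low. So infinitely many prefixes of $\omega$ are low.

Let $D_x$ be the set of low strings $y\succeq x$ such that every $v$ with $x\preceq v\prec y$ is high. These sets are uniformly c.e. and prefix-free.

Let $S=\{z:c\nu(z)>s\mu(z)\}$, enumerated by increasing finite sets $S[t]$. Let $O_y$ be the union of those sets $U_{S[t]}(y)$ whose measure is less than $(r/s)\mu(y)$. The sets $O_y$ are uniformly effectively open, and $\mu(O_y)\le(r/s)\mu(y)$. Hence
$$V_x=\bigcup_{y\in D_x}O_y\quad\text{satisfies}\quad\mu(V_x)\le(r/s)\mu(x).$$

If $\sigma\preceq x\prec\omega$, then $\omega$ has a prefix $y\in D_x$. By (1),
$$\mu_S(y)\le c\nu(y)/s<(r/s)\mu(y),$$
so $O_y=U_S(y)$. This set contains $\omega$, because $\limsup F>s$.

Lemma 5 now contradicts the randomness of $\omega$. This completes the proof of Theorem 3. ∎

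## 6. Proof of Theorem 4

### Part 1

Suppose that $\nu/\lambda$ has no limit along a random $\omega$, for some enumerable semimeasure $\nu$. Choose rationals $0<r<s$ strictly between its lower and upper limits. Let $V_x$ be the union of all $[z]$ for which there is $y$ with
$$x\preceq y\preceq z,\qquad\nu(y)<r\lambda(y),\qquad\nu(z)>s\lambda(z).$$
These sets are uniformly effectively open relative to $\emptyset'$, and $\omega\in V_x$ for every $x\prec\omega$. Applying (1) at the minimal $y\succeq x$ with $\nu(y)<r\lambda(y)$ gives $\lambda(V_x)\le(r/s)\lambda(x)$. By Lemma 5 relative to $\emptyset'$, $\omega$ is not 2-random.

For the second assertion, let $M$ be a Solomonoff prior and put $m=M/\lambda$. Every $x$ has a child with $m(xa)\le m(x)$. Using $\emptyset'$, we can therefore choose successive bits so that
$$m(\omega_1\cdots\omega_n)<m(\omega_{<n})+2^{-n}.$$
Then $m(\omega_1\cdots\omega_n)+2^{-n}$ decreases. So $m$ is bounded and has a limit along $\omega$. Thus $\omega$ is random, and it is stable by Theorem 3.

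### Part 2

Let $\omega$ be stable and let $P\ni\omega$ be effectively closed, with decreasing clopen approximations $P[t]$. The function $x\mapsto\lambda([x]\setminus P)$ is an enumerable semimeasure. So $\lambda(P\mid\omega_{<n})$ has a limit.

Suppose this limit is below a rational $\theta<1$. Put $V_x=[x]\cap P[t]$ for the first $t$ with $\lambda(P[t]\mid x)<\theta$, and $V_x=\emptyset$ if there is no such $t$. Lemma 5 gives a contradiction. Hence $\omega$ is density random.

That density random sequences do not compute $\emptyset'$ follows from [BHMN14]. We recall the argument. By Franklin and Ng [FN11], a random $\omega$ computing $\emptyset'$ lies in $P\cap\bigcap_nU_n$, where $P$ is effectively closed, the $U_n$ are uniformly effectively open, and $\lambda(P\cap U_n)\le2^{-n}$.

Let $V_x$ be $U_{|x|+2}\cap[x]$, enumerated only as long as its conditional measure stays at most $3/4$. If $\lambda(P\mid x)\ge1/2$, this enumeration is never cut off. So if $P$ had density one at $\omega$, Lemma 5 would show that $\omega$ is not random.

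Finally, $\Omega$ is random and computes $\emptyset'$.

### Part 3

We construct a c.e. tree with missing branches. We then find a weakly 2-random path that passes immediately beside infinitely many of them.

Let $P_0,P_1,\dots$ effectively list the effectively closed classes, each infinitely often. Choose uniformly computable decreasing clopen approximations $P_i[t]$ such that $P_i[t]$ depends only on the first $t-1$ bits. Put
$$n_i=(i+2)^2,\qquad\varepsilon_i=2^{-n_i-i-2}.$$
Then $\sum_i2^{-n_i}<1$ and $\sum_{j>i}2^{-n_j}<\varepsilon_i$.

**The missing branches.** We define numbers $t_i$, strings $\sigma_i$ and clopen sets $H_i^0,H_i^1$ recursively, with $t_{-1}=0$.

Start with $t=1+\max(n_i,t_{i-1})$. While there is $s>t$ with $\lambda(P_i[t]\setminus P_i[s])>\varepsilon_i$, replace $t$ by the least such $s$. There are at most $1/\varepsilon_i$ replacements. The final value $t_i$ satisfies
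$$\lambda(P_i[t_i]\setminus P_i)\le\varepsilon_i.\tag{5}$$

Put $Z_i=P_i[t_i]\setminus\bigcup_{j<i}H_j^1$. Let $\sigma_i$ be the first string of length $n_i$ that maximizes $\lambda(Z_i\cap[\sigma_i])$, and set
$$H_i^a=\{\zeta\in[\sigma_i]:\zeta_{t_i}=a\}.$$
The complement $C$ of $\bigcup_iH_i^1$ is closed and has positive measure.

**The tree is c.e.** Run the recursion allowing only replacement values $s\le m$. This gives uniformly computable pairs $(\sigma_i^m,t_i^m)$, which equal $(\sigma_i,t_i)$ whenever $m\ge t_i$. Consequently
$$(\sigma,t)=(\sigma_i,t_i)\iff(\sigma_i^m,t_i^m)=(\sigma,t)\text{ for all }m\ge t.$$
So the set of triples $(i,\sigma_i,t_i)$ is co-c.e.

Let $S$ be the set of strings $x$ for which there is no $i$ with $t_i\le|x|$, $\sigma_i\preceq x$ and $x_{t_i}=1$. For each $x$, only finitely many candidate triples need to be excluded. Hence $S$ is c.e. It is closed under prefixes and contains all prefixes of members of $C$.

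It follows that the function $\nu$ equal to $\lambda$ on $S$ and to $0$ elsewhere is an enumerable semimeasure. If $\omega\in C\cap H_i^0$ and $x=\omega_{<t_i}$, then $x\in S$ and $x1\notin S$. So $\nu$ has loss at least $\lambda(x)/2$ at $x$.

By (L) and Theorem 3, it remains to find a weakly 2-random member of $C$ that lies in infinitely many $H_i^0$.

**An extension property.** We claim that
$$\lambda(P_i\cap C)\ge2^{-i}\quad\Longrightarrow\quad\lambda(P_i\cap C\cap H_i^0)>0.\tag{6}$$
Since $Z_i\supseteq P_i\cap C$, the choice of $\sigma_i$ gives $\lambda(Z_i\cap[\sigma_i])\ge2^{-i-n_i}=4\varepsilon_i$. This set depends only on the first $t_i-1$ bits, so $\lambda(Z_i\cap H_i^0)\ge2\varepsilon_i$.

The set $Z_i\cap H_i^0$ avoids $H_j^1$ for all $j\le i$. By (5), intersecting it with $P_i$ removes measure at most $\varepsilon_i$. Deleting the $H_j^1$ with $j>i$ removes less than $\varepsilon_i$. This proves (6).

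**The path.** List the null $\Pi_2^0$ classes, not necessarily effectively. We construct decreasing effectively closed classes $Q_m$ with $\lambda(Q_m\cap C)>0$, starting from the whole space.

Write the $m$-th null class as a decreasing intersection of effectively open sets $U_n$. For large $n$, the effectively closed class $Q'=Q_m\setminus U_n$ still satisfies $\lambda(Q'\cap C)>0$. Choose $i\ge m$ with $P_i=Q'$ and $2^{-i}\le\lambda(Q'\cap C)$. Put $Q_{m+1}=Q'\cap H_i^0$. By (6), $\lambda(Q_{m+1}\cap C)>0$.

By compactness, there is $\omega\in C\cap\bigcap_mQ_m$. It avoids every null $\Pi_2^0$ class and lies in infinitely many $H_i^0$. So it is weakly 2-random and not stable. ∎
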